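\documentclass[aps,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\gen}{\mathfrak g}
\newcommand{\T}{\mathcal T}
\newcommand{\RE}{\operatorname{Re}}
\begin{document}

\title{THREE-DIMENSIONAL QUANTUM GRAVITY NEAR THE BIG BANG AT FINITE COUPLING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamboa and M\'endez argued, at infinite Newton constant $G$ and with an isotropic ansatz, that the propagation amplitude of three-dimensional gravity vanishes at the big bang. We study this question at finite $G$ and without any symmetry ansatz, for every cosmological constant and every genus $\gen\ge2$. The clock is the mean curvature $\tau$, which diverges at the singularity. We prove three results. i) For large initial $\tau$, two prescribed marked conformal geometries are joined by exactly one Lorentzian solution. ii) The one-loop amplitude vanishes as $(32\pi^2\hbar G\tau)^{-(3\gen-3)}$, with a nonzero coefficient given by the energy of harmonic maps. In coherent state quantizations the square of this law holds for probabilities without expanding in $\hbar$. iii) In those quantizations the suppression disappears when the marking is forgotten. For every state, the distribution of the conformal geometry converges, in mean square over logarithmic time, to the Masur--Veech distribution on moduli space.
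\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions put to quantum gravity is whether it removes the initial singularity. DeWitt proposed that it does if the wave function vanishes on singular geometries \cite{dewitt}. This criterion has mostly been tested in homogeneous models \cite{kiefer}. There the answer can depend on the clock \cite{gielen}, and exact kernels with the vanishing imposed as a boundary condition are known \cite{matsui}. Another simplification is the strong coupling limit $G\to\infty$, which deletes the spatial derivatives from the Hamiltonian constraint \cite{strong}.

Gamboa and M\'endez \cite{gm} applied this limit in three dimensions. Expanding around metrics $g_{ij}=f(t)\tilde g_{ij}$ with $\Lambda<0$, they argued that the amplitude between two geometries vanishes at the big bang, and took this as a sign that the singularity is suppressed. Their formula contains a Van Vleck determinant and a lapse integral which are not evaluated. They left the inclusion of spatial derivatives as an open problem.

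Three dimensions are a good place to attack this problem, because the full Einstein equations reduce to a Hamiltonian system over Teichm\"uller space \cite{moncrief,amt}. For the torus the reduced system is geodesic motion on the hyperbolic plane, and its quantum theory is well developed \cite{carlip,godet}. For genus $\gen\ge2$ the Hamiltonian is defined only through a nonlinear elliptic equation. The degeneration of individual classical solutions at the singularity has been analysed in \cite{thurston}. Teichm\"uller geodesics are known to describe universes with certain point particles \cite{bg}, and wave packets of initial singularities for $\Lambda>0$ were recently studied in \cite{chae}. To our knowledge, neither the decay of the amplitude nor the limiting distribution on moduli space has been determined for $\gen\ge2$.

In this paper we determine both, for finite $G$ and any $\Lambda$. By the \emph{shape} of a slice we mean its conformal structure. A \emph{marked} shape is taken modulo diffeomorphisms isotopic to the identity, and an \emph{unmarked} shape modulo all orientation-preserving diffeomorphisms. We obtain the following. i) Two marked shapes are joined by a solution whenever an explicit inequality holds, and by only one when the first slice is close enough to the big bang. ii) The one-loop amplitude then vanishes with the exact exponent $3\gen-3$, and we find its coefficient. iii) The probability of a set of unmarked shapes tends in the mean to a universal value, which is positive for every nonempty open set. Thus the vanishing proposed in \cite{gm} survives at finite coupling, but it reflects a spreading of probability over markings.

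Section II fixes the gauge and estimates the error of the strong coupling approximation. Section III solves the classical boundary value problem near the singularity. The quantum results are derived in Section IV, and their scope is discussed in Section V.

\section{The York Gauge and the Strong Coupling Limit}

Let $\Sigma$ be a closed oriented surface of genus $\gen\ge2$. Its marked shapes $X$ form the Teichm\"uller space $\T$, of dimension $n=6\gen-6$. We fix global coordinates $\T\cong\mathbb R^n$ and identify a hyperbolic metric with its shape.

We first recall the reduction of \cite{moncrief}. A vacuum spacetime $\mathbb R\times\Sigma$ is sliced by surfaces of constant $\tau=\frac12 g^{ij}K_{ij}$, and we consider the expanding phase $\tau\ge0$. The Hamiltonian constraint and the Gauss--Bonnet theorem force $\tau^2>\Lambda$. Define
\begin{equation}
\kappa=\sqrt{\tau^2-\Lambda},\qquad s=-\log(\tau+\kappa),\qquad \gamma=\tau/\kappa .
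\end{equation}
With a dot denoting $d/ds$,
\begin{equation}
\dot\tau=-\kappa,\qquad \dot\kappa=-\gamma\kappa,\qquad
\frac{d}{ds}\log(1+\gamma)=\gamma-1=\Lambda(1+\gamma)e^{2s}. \label{clock}
\end{equation}
The big bang is at $\tau\to\infty$, that is $s\to-\infty$. For isotropic solutions $1/\tau$ is asymptotic to the proper time.

The momentum constraint is solved by
\begin{equation}
g_{ij}=\kappa^{-2}\hat g_{ij},\qquad K_{ij}=\tau g_{ij}+\kappa^{-1}(\RE q)_{ij},
\end{equation}
where $q$ is a holomorphic quadratic differential on $X$. Writing $\hat g=e^w|dz|^2$ with $z=x+iy$, the Hamiltonian constraint becomes
\begin{equation}
(\partial_x^2+\partial_y^2)w=2e^w(1-k^2),\qquad k=|q|e^{-w}. \label{lich}
\end{equation}
This equation has a unique solution, which is smooth in $(X,q)$ and satisfies $k<1$ \cite{moncrief,wolf}. Let $dA$ and $a(X,q)$ be the area element and the area of $\hat g$. The curvature of $\hat g$ is $k^2-1$, so
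\begin{equation}
a=a_0+\alpha,\qquad a_0=4\pi(\gen-1),\qquad \alpha=\int k^2\,dA. \label{area}
\end{equation}

We regard $q$ as a covector on $\T$ by setting $q\cdot\delta X=\frac12\int\langle\RE q,\delta\hat g\rangle_{\hat g}\,dA$. Up to a total derivative, the ADM action on the constraint surface is
\begin{equation}
I=\frac1{8\pi G}\int(\varphi\cdot\dot X-H_s)\,ds,\qquad
\varphi=\frac q\kappa,\qquad H_s(X,\varphi)=\frac{a(X,\kappa\varphi)}{\kappa}. \label{action}
\end{equation}
The canonical momentum is $p=\varphi/8\pi G$. With subscripts on $a$ denoting derivatives, the equations of motion are
\begin{equation}
\dot X=a_q,\qquad \dot q=-a_X-\gamma q. \label{eom}
\end{equation}
Their solutions exist for all the values of $\tau$ considered here \cite{amt}. No term of the Einstein equations has been dropped.

Put $\|q\|=\int|q|\,dx\,dy=\int k\,dA$. From $k<1$ and (\ref{area}) one gets Wolf's inequality $\|q\|\le a\le\|q\|+a_0$ \cite{wolf}, that is
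\begin{equation}
\|\varphi\|\le H_s\le\|\varphi\|+a_0/\kappa. \label{c0}
\end{equation}
The physical Hamiltonian $H_s/8\pi G$ therefore differs from $\|p\|$ by at most $(\gen-1)/2G\kappa$. At fixed $p$, the limits $G\to\infty$ and $\tau\to\infty$ give the same massless Hamiltonian.

We shall also need the derivatives of $H_s$ to converge. Let $\mathcal Q\subset T^*\T$ be the set of differentials whose zeros are all simple. It is open and has full measure. Represent a small open subset of $\mathcal Q$ by a smooth family of complex structures and differentials on $\Sigma$. Near each zero $\varphi=\zeta\,d\zeta^2$, where the coordinate $\zeta$ depends smoothly on the parameters. After a family of isotopies, we may therefore assume that the family is constant on fixed discs around the zeros. Let $\Sigma'$ be the complement of these discs.

Let $m=|\varphi|$ be the flat metric defined by $\varphi$, and let $v=-\log k>0$. Then $\hat g=\kappa e^vm$, and (\ref{lich}) and (\ref{c0}) read
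\begin{equation}
\Delta_m v=4\kappa\sinh v,\qquad \int(e^v-1)\,dA_m\le a_0/\kappa, \label{sinh}
\end{equation}
the first equation holding away from the zeros. Take $\kappa\ge1$. Since $v$ is positive and subharmonic, the mean value inequality gives $v\le C/\kappa$ on a neighbourhood of $\Sigma'$. Hence $\Delta_mv$ is bounded there, and interior elliptic estimates bound $v$ in $W^{2,2}(\Sigma')$ uniformly in $\kappa$.

Now let $\delta$ be a derivative with respect to the parameters of the family. The function $\delta v$ is smooth across the zeros, because $\hat g$ is smooth and $m$ does not vary there. Varying the first equation in (\ref{sinh}) gives
\begin{equation}
\bigl[-\Delta_{\hat g}+2(1+k^2)\bigr]\delta v\;dA=(\delta\Delta_m)v\;dA_m .
\end{equation}
The right side is supported in $\Sigma'$ and has uniformly bounded $L^1$ norm. The operator on the left has a positive Green function, so $\int2(1+k^2)|\delta v|\,dA\le C$. From $H_s=\int e^v dA_m$ we obtain
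\begin{equation}
\delta H_s-\delta\|\varphi\|=\frac1\kappa\int\delta v\,dA+\int_{\Sigma'}(e^v-1)\,\delta(dA_m)=O(1/\kappa). \label{c1}
\end{equation}
Thus $H_s\to\|\varphi\|$ in $C^1$ on compact subsets of $\mathcal Q$.

\section{Classical Cosmologies at Finite Coupling}

We look for all solutions having shape $X_1$ at $\tau_1$ and shape $X_2$ at $\tau_2<\tau_1$. The difficulty is to exclude solutions of very large momentum, which might travel far through $\T$ and then return.

Our tool is the least energy $E(X,h)=\min_f\frac12\int\operatorname{tr}_{\hat g}(f^*h)\,dA$ of maps $f$, homotopic to the identity, from $X$ to a hyperbolic surface $(\Sigma,h)$. We use the following standard facts \cite{wolf,tromba}. The metric
\begin{equation}
h(X,q)=(1+k^2)\hat g+2\RE q \label{wolf}
\end{equation}
is hyperbolic, and the identity is the minimizing map from $X$ to it. The map $(X,q)\mapsto(X,h(X,q))$ is a diffeomorphism $T^*\T\to\T\times\T$, with $h(X,0)=X$. The function $E$ is smooth, and at $h=h(X,q)$
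\begin{equation}
E(X,h)=a_0+2\alpha,\qquad q=-\tfrac12\,\partial_XE(X,h). \label{energy}
\end{equation}
Finally, $E(\cdot,h)$ is proper on $\T$, and
\begin{equation}
E(X,h)\le e^{2d(X,Y)}E(Y,h), \label{qc}
\end{equation}
where $d$ is the Teichm\"uller distance, so that $e^{2d}$ is the least quasiconformal dilatation.

We begin with the effect of rescaling $q$, using Wolf's maximum principle argument \cite{wolf}. Let $V=q\cdot\partial_q$ and $u=Vw$. Equation (\ref{lich}) gives
\begin{equation}
\Delta_{\hat g}u=2(1+k^2)u-4k^2,
\end{equation}
and therefore $0\le u<1$. Since $Va=\int u\,dA=\int(2-u)k^2dA$, we have $\alpha\le Va\le a$. Along a solution $\dot a=-\gamma Va$, so that
\begin{equation}
\frac d{ds}\frac\alpha\kappa=\frac\gamma\kappa(\alpha-Va)\le0,\qquad
\frac{dH_s}{ds}=\frac\gamma\kappa(a-Va)\ge0. \label{mono}
\end{equation}
The eigenvalues of (\ref{wolf}) relative to $|dz|^2$ are $e^w(1\pm k)^2$, and rescaling $q$ leaves its eigendirections fixed. Using $Vk=(1-u)k$,
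\begin{equation}
V\log\bigl[e^w(1\pm k)^2\bigr]=u\pm\frac{2k}{1\pm k}(1-u)\le1 .
\end{equation}
Hence $h(X,tq)\le t\,h(X,q)$ as tensors for $t\ge1$. For any fixed $Y\in\T$, the function $E_Y(X,q)=E(Y,h(X,q))$ then satisfies
\begin{equation}
VE_Y\le E_Y. \label{ray}
\end{equation}

Next we show that every solution has a hyperbolic metric $h_1=h(X_1,e^{i\theta}q_1)$, for some constant $\theta$, such that for $s\ge s_1$
\begin{equation}
E(X(s),h_1)\le c(s)\,[a_0+2\alpha(s)],\qquad
c(s)=\begin{cases}\dfrac{1+\gamma(s)}{1+\gamma_1},&\Lambda\ge0,\\[2mm] 1,&\Lambda<0.\end{cases} \label{key}
\end{equation}
Here and below the subscripts $1$ and $2$ refer to the two slices.

Suppose first that $\Lambda\ge0$. For fixed $h$ put $F(X)=\frac12[E(X,h)+a_0]$. By (\ref{energy}), the corresponding level set of $h(X,q)$ is the graph $q=-F'(X)$, and $a(X,-F')=F$. This is the Hamilton--Jacobi equation known for $\Lambda=0$ \cite{hj}. Its derivative is $-F''a_q=-a_X-q$, so the vector field
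\begin{equation}
Z=a_q\cdot\partial_X-(a_X+q)\cdot\partial_q
\end{equation}
is tangent to the graph. In other words $Zh=0$. The flow (\ref{eom}) is generated by $Z+(1-\gamma)V$. Since $\gamma\ge1$, (\ref{ray}) gives $\dot E_Y\ge(1-\gamma)E_Y$, and by (\ref{clock}) the quantity $(1+\gamma)E_Y$ is nondecreasing. Comparing the times $s_1$ and $s$, and then choosing $Y=X(s)$, we get (\ref{key}) with $\theta=0$.

For $\Lambda=-\lambda^2<0$, let $S=g^{-1}K$ and let $J$ be the complex structure of the slice. The metric $g((S+\lambda J)\,\cdot\,,(S+\lambda J)\,\cdot\,)$, when nondegenerate, is hyperbolic, and its class in $\T$ is independent of the slice. It is one of the two Mess metrics of the spacetime \cite{mess}. In our variables $S+\lambda J=\kappa(R+\hat g^{-1}\RE q)$, where $R=(\tau+\lambda J)/\kappa$ is a rotation. This operator is invertible because $k<1$. Factoring out $R$ shows that the metric is $h(X,e^{i\theta}q)$, with $\theta$ constant on each slice. A phase does not change $\alpha$, so (\ref{energy}) gives (\ref{key}) with equality.

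We can now bound the momentum. Write $d=d(X_1,X_2)$ and
\begin{equation}
\epsilon=c(s_2)\frac{\kappa_2}{\kappa_1}=
\begin{cases}(\tau_2+\kappa_2)/(\tau_1+\kappa_1),&\Lambda\ge0,\\ \kappa_2/\kappa_1,&\Lambda<0.\end{cases}
\end{equation}
Applying (\ref{energy}), (\ref{qc}), (\ref{key}) and (\ref{mono}) in turn,
\begin{equation}
a_0+2\alpha_1=E(X_1,h_1)\le e^{2d}E(X_2,h_1)\le e^{2d}\,[\,c(s_2)a_0+2\epsilon\alpha_1].
\end{equation}
Note that $c(s)\le1+\gamma_2$ for $s\le s_2$. If $\epsilon e^{2d}<1$, every solution of the boundary value problem therefore obeys
\begin{equation}
\alpha_1\le\frac{(1+\gamma_2)\,a_0\,e^{2d}}{2(1-\epsilon e^{2d})}. \label{apriori}
\end{equation}
Since $\|q_1\|\le a_0+\alpha_1$, this confines $q_1$ to a bounded set, uniformly as $\tau_1\to\infty$.

It remains to follow the solutions whose initial data $(X_1,q_1)$ lie in a fixed compact set. We keep $\tau_2$ fixed, and constants will be independent of $\tau_1$. The metrics $h_1$ range over a compact set, so they have representatives that are uniformly bi-Lipschitz to a single metric. By (\ref{mono}), (\ref{key}) and the properness of $E$, the point $(X(s),q(s))$ stays in a fixed compact set for $s_1\le s\le s_2$.

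On that set $\alpha=\int|q|^2e^{-w}dx\,dy$ is comparable to $\|q\|^2$. Consequently $a_X$ and $a_{XX}$ are $O(\|q\|^2)$, $a_{Xq}$ is $O(\|q\|)$, and $a_{qq}$ is bounded. Let $\eta=\kappa/\kappa_1$. From $\kappa e^s=1/(1+\gamma)$ we have $\eta\le Ce^{s_1-s}$, and (\ref{mono}) gives $\|q\|\le C\eta^{1/2}$. The variable $r=q/\eta$ satisfies
\begin{equation}
|\dot r|=|a_X|/\eta\le C\eta^{1/2}|r|,
\end{equation}
so it is bounded by Gronwall's inequality. Thus $q=O(\eta)$. Derivatives with respect to the initial data obey
\begin{equation}
\delta\dot X=a_{qX}\,\delta X+\eta\,a_{qq}\,\delta r,\qquad
\delta\dot r=-\eta^{-1}a_{XX}\,\delta X-a_{Xq}\,\delta r. \label{jacobi}
\end{equation}
All four coefficients are $O(\eta)$, so $\delta X$ and $\delta r$ are bounded as well.

It follows that any smooth function of $(X,q)$ which vanishes at $q=0$ is $O(\eta)$ along the solution, together with its first derivatives in the initial data. Both $h-X$ and $Vh$ are such functions. The identity $Zh=0$ does not involve $\Lambda$, so $\dot h=(1-\gamma)Vh$ in all cases. Using (\ref{clock}),
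\begin{equation}
X(s_2)-h(X_1,q_1)=(X-h)\big|_{s_2}+\int_{s_1}^{s_2}(1-\gamma)\,Vh\,ds=O(e^{s_1})=O(1/\tau_1) \label{scatter}
\end{equation}
in the $C^1$ norm on the compact set of initial data.

Now let $X_1$ and $X_2$ lie in a compact set $U$, and take $\tau_1$ so large that $\epsilon e^{2d}\le\frac12$ on $U\times U$. Choose a closed coordinate ball $B$, independent of $\tau_1$, whose interior contains $U$ and all the points $h(X_1,q_1)$ allowed by (\ref{apriori}). Label the initial momentum by $h=h(X_1,q_1)$ and write $X(s_2)=\Psi(h)$. By (\ref{scatter}), $\Psi=\mathrm{id}+O(1/\tau_1)$ in $C^1(B)$. For large $\tau_1$ the map $h\mapsto h-\Psi(h)+X_2$ is a contraction of $B$. Hence $\Psi(h)=X_2$ has exactly one solution in $B$, and by (\ref{apriori}) it has none outside $B$. Differentiating $q_1=-\frac12\partial_XE(X_1,\Psi^{-1}(X_2))$ gives
\begin{equation}
\frac{\partial q_1}{\partial X_2}=-\tfrac12\,\partial_X\partial_hE(X_1,X_2)+O(1/\tau_1). \label{jac}
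\end{equation}
The leading matrix is invertible, because $q\mapsto h(X_1,q)$ is a diffeomorphism.

Finally, lower $\tau_1$ continuously to any value for which $\epsilon e^{2d}<1$. Throughout this deformation (\ref{apriori}) keeps the solutions in a bounded set. The Brouwer degree of $\Psi$ at $X_2$, computed on a large ball, therefore remains equal to one. We have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{For any $\Lambda$, a Lorentzian solution joins $(X_1,\tau_1)$ to $(X_2,\tau_2)$ whenever $\epsilon\,e^{2d(X_1,X_2)}<1$. For fixed $\tau_2$, for $X_1,X_2$ in a compact set, and for all sufficiently large $\tau_1$, this solution is unique and satisfies (\ref{jac}) uniformly.}
\medskip

Related existence theorems, for two slices of constant Gauss curvature, appear in \cite{bms}. Comparisons between two harmonic map energies were used for a different problem in \cite{tholozan}.

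\section{Quantum Mechanics in Conformal Superspace}

The constraints have been solved in (\ref{action}), so its phase space path integral contains no lapse and no ghosts. By the one-loop amplitude we mean the Van Vleck sum over real Lorentzian solutions,
\begin{equation}
\mathcal G(X_2,\tau_2;X_1,\tau_1)=\sum(2\pi\hbar)^{-n/2}\left|\det\frac{\partial p_1}{\partial X_2}\right|^{1/2}e^{iI/\hbar+i\vartheta},
\end{equation}
where $\vartheta$ is the Maslov phase. It is a half-density in each of $X_1$ and $X_2$. Near the big bang the sum has a single term, by Result 1. Inserting $p_1=q_1/8\pi G\kappa_1$, equation (\ref{jac}) and $\kappa_1=\tau_1+O(1/\tau_1)$, we obtain the decay law.

\medskip
\noindent\textbf{Result 2.} \emph{For any finite $G$, any $\Lambda$ and fixed $\tau_2$, as $\tau_1\to\infty$,}
\begin{equation}
|\mathcal G|=\frac{\sqrt{D(X_1,X_2)}}{(32\pi^2\hbar G\,\tau_1)^{3\gen-3}}\,\bigl[1+O(1/\tau_1)\bigr],\qquad
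D=\bigl|\det\partial_X\partial_hE\bigr|>0, \label{main}
\end{equation}
\emph{uniformly for $X_1,X_2$ in compact subsets of $\T$.}
\medskip

The leading term depends neither on $\Lambda$ nor on $\tau_2$. As a check, take $X_1=X_2$ and the solution $q=0$. Linearizing $Zh=0$ gives $a_{qq}=\partial_qh$ there, and (\ref{jacobi}) integrates exactly, with $\int\eta\,ds=(\tau_1-\tau_2)/\kappa_1$. This solution contributes $\sqrt D\,[32\pi^2\hbar G(\tau_1-\tau_2)]^{-(3\gen-3)}$ in modulus, in agreement with (\ref{main}).

A loop expansion cannot be trusted by itself once $\hbar G\tau_1$ is large, so we also want a statement that does not use one. We take the Heisenberg picture, in which one quantizes the space of solutions and regards ``the shape at time $\tau$'' as a function on that space \cite{heis}. Label the solutions by their data $z=(X,p)$ at $\tau_2$, and let $d\mu=dX\,dp/(2\pi\hbar)^n$. A coherent state quantization \cite{berezin} is a continuous family of vectors $|z\rangle$ with $\int|z\rangle\langle z|\,d\mu=1$. Gaussian wave packets in our global coordinates are an example. A set $\Omega$ of solutions is represented by the positive operator $\int_\Omega|z\rangle\langle z|\,d\mu$, and its probability in a normalized state $\psi$ is exactly
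\begin{equation}
P(\Omega)=\int_\Omega\rho\,d\mu,\qquad\rho(z)=|\langle z|\psi\rangle|^2 . \label{prob}
\end{equation}

Let $U_1,U_2\subset\T$ be compact. For large $\tau_1$, Result 1 shows that $(X_1,X_2)$ are coordinates on the set of solutions with $X(\tau_i)\in U_i$. By Liouville's theorem,
\begin{equation}
d\mu=\frac{dX_1\,dp_1}{(2\pi\hbar)^n}=|\mathcal G|^2\,dX_1\,dX_2 .
\end{equation}
On this set $p(\tau_2)=O(1/\tau_1)$, because $q=O(\eta)$. Since $\rho$ is continuous, at fixed $\hbar$ we get
\begin{equation}
P\bigl(X(\tau_1)\in U_1,\,X(\tau_2)\in U_2\bigr)=
\frac{\int_{U_1\times U_2}D(X_1,X_2)\,\rho(X_2,0)\,dX_1\,dX_2+o(1)}{(32\pi^2\hbar G\,\tau_1)^{6\gen-6}} . \label{exact}
\end{equation}
Taking $U_2$ large enough to carry almost all of the probability at $\tau_2$, we also see that $P(X(\tau_1)\in U_1)\to0$ for every state and every compact $U_1$.

We now find where this probability goes. Let $\Gamma$ be the mapping class group, so that $\mathcal M=\T/\Gamma$ is the moduli space of unmarked shapes. For a Borel set $U\subset\mathcal M$, let $P_s(U)$ be the probability that the shape at time $s$ lies in $U$, with any marking. It depends only on the probability density that $\rho$ induces on $T^*\T/\Gamma$, and we allow this density to be arbitrary.

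We use two theorems. First, the Hamiltonian flow of $\|\varphi\|$ on $\mathcal Q$ is the Teichm\"uller geodesic flow, up to a constant rescaling of time \cite{masur}. It preserves $\mathcal Q$ and commutes with $\varphi\mapsto t\varphi$ for $t>0$. Second, on $\{\|\varphi\|=1\}\subset\mathcal Q/\Gamma$ this flow preserves a finite smooth measure, the Masur--Veech measure, for which it is mixing \cite{mv}. The measure induced there by $dX\,d\varphi$ is also smooth and invariant, so by ergodicity it is a constant multiple of the Masur--Veech measure. In particular, the sets $\mathcal B_L=\{\|\varphi\|\le L\}/\Gamma$ have finite Liouville volume. The normalized projection of this volume to $\mathcal M$ is
\begin{equation}
d\nu(X)=\text{const}\times\operatorname{vol}\{\varphi\in T_X^*\T:\|\varphi\|\le1\}\;dX,\qquad\nu(\mathcal M)=1. \label{nu}
\end{equation}

Let $\rho_s$ be the density of $(X(s),\varphi(s))$ on $T^*\T/\Gamma$, with respect to $dX\,d\varphi$. The evolution is an isometry of $L^1$. It therefore suffices to treat a bounded $\rho_{s_2}$ of compact support. By (\ref{c0}) and (\ref{mono}), for $s\le s_2$ every solution satisfies
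\begin{equation}
\|\varphi(s)\|\le H_s\le H_{s_2}. \label{trap}
\end{equation}
The densities $\rho_s$ are thus uniformly bounded and supported in a single set $\mathcal B_L$.

For $j=1,2$ consider $j$ independent copies of the system, and form the averages
\begin{equation}
\bar\rho_T=\frac1T\int_{s_2-T}^{s_2}\rho_s^{\otimes j}\,ds .
\end{equation}
They are bounded in $L^\infty(\mathcal B_L^{\,j})$, so every sequence $T\to\infty$ has a subsequence with a weak-$*$ limit $\bar\rho$. This limit has total mass one, because $\mathcal B_L$ has finite volume.

Let $f$ be a smooth function of compact support in $(\mathcal Q/\Gamma)^j$. With the index $i$ labelling the copies, Liouville's equation gives
\begin{equation}
\frac1T\int_{s_2-T}^{s_2}ds\int\Bigl\{f,\sum_iH_s^{(i)}\Bigr\}\rho_s^{\otimes j}
=\frac1T\int f\,\bigl(\rho_{s_2}^{\otimes j}-\rho_{s_2-T}^{\otimes j}\bigr)\longrightarrow0 .
\end{equation}
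By (\ref{c1}), the Poisson bracket converges uniformly to $\{f,\sum_i\|\varphi^{(i)}\|\}$ as $s\to-\infty$. Hence $\int\{f,\sum_i\|\varphi^{(i)}\|\}\,\bar\rho=0$. The product Teichm\"uller flow preserves this class of test functions, so it leaves $\bar\rho$ invariant.

A mixing flow and its square are both ergodic. Therefore $\bar\rho$ depends only on the norms $\|\varphi^{(i)}\|$. By homogeneity, any such probability density projects to $\nu^{\otimes j}$ on $\mathcal M^j$. The indicator function of the part of $\mathcal B_L^{\,j}$ lying over $U^j$ is integrable, and all subsequences give it the same limit. We conclude that
\begin{equation}
\frac1T\int_{s_2-T}^{s_2}P_s(U)^j\,ds\longrightarrow\nu(U)^j,\qquad j=1,2 .
\end{equation}
Expanding the square of $P_s(U)-\nu(U)$ gives our last result.

\medskip
\noindent\textbf{Result 3.} \emph{For any finite $G$, any $\Lambda$, any probability density on the space of solutions and any Borel set $U\subset\mathcal M$,}
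\begin{equation}
\lim_{T\to\infty}\frac1T\int_{s_2-T}^{s_2}\bigl|P_s(U)-\nu(U)\bigr|^2ds=0 . \label{equi}
\end{equation}
\emph{In particular this holds for every state in every coherent state quantization.}
\medskip

Equivalently, $P_s(U)\to\nu(U)$ as the big bang is approached, outside a set of times $s$ of density zero. The limit is positive for every nonempty open $U$. It does not depend on the state, on $G$, on $\Lambda$ or on $\hbar$.

\section{Conclusions}

The vanishing of the amplitude at the big bang requires neither strong coupling, nor isotropy, nor a particular sign of $\Lambda$. With all spatial derivatives included it follows the power law (\ref{main}), whose exponent is fixed by the topology.

In the quantizations (\ref{prob}), however, this vanishing does not remove the singularity. By (\ref{trap}), the physical area $H_s/\kappa$ tends to zero with probability one. Each compact set of marked shapes loses its probability, while the total over all markings approaches the Masur--Veech distribution in the sense of (\ref{equi}).

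These statements have definite limits. They use the mean curvature as the clock, whereas \cite{gm} uses the volume, and they say nothing about dimensions above three. Result 2 concerns real solutions at one loop, and we have not evaluated the coherent sum of these amplitudes over $\Gamma$. Equations (\ref{exact}) and (\ref{equi}) are theorems about densities on the space of solutions. They are exact for coherent state quantizations, but we do not claim them for a Schr\"odinger equation built from some operator ordering of $H_s$. We also leave open whether the solution in Result 1 is unique throughout the region $\epsilon e^{2d}<1$, and whether the time average in (\ref{equi}) can be removed.

\end{document}
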